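\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Sharp regularity for optimal Hardy inequalities]{The sharp boundary regularity for optimal Hardy inequalities in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge3$, be a cone with Hardy constant $\mu_0$. For $\mu\le\mu_0$, let $\lambda(\mu)$ be the best constant in
\[
\int_\Omega|\nabla\varphi|^2\dd x-\mu\int_\Omega\frac{\varphi^2}{\delta_\Omega^2}\dd x\ge\lambda(\mu)\int_\Omega\frac{\varphi^2}{|x|^2}\dd x .
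\]
Devyver, Pinchover and Psaradakis proved that the weight $\lambda(\mu)|x|^{-2}$ is optimal up to $\mu=\mu_0$ if the cross-section of $\Omega$ is $C^2$. We show that this holds for all cross-sections of class $C^{1,\omega}$ if and only if $\omega(r)\Phi_n(\log\frac1r)\to0$ as $r\to0$, where $\Phi_3=1$, $\Phi_4(T)=\sqrt T\log T$, and $\Phi_n(T)=T^{(n-3)/(n-2)}$ for $n\ge5$. In particular, it fails for Lipschitz cones. We also prove it for all weakly mean convex cones and all polyhedral cones, and for arbitrary cones when $\mu<\mu_0$.
\end{abstract}
\maketitle

\section{Introduction}
A nonnegative Schr\"odinger operator $P$ in a domain is \emph{subcritical} if $P-V\ge0$ for some $V\gneqq0$, and \emph{critical} otherwise. A Hardy inequality $P\ge W$ thus admits no improvement exactly when $P-W$ is critical. This is the main requirement in the notion of an optimal Hardy weight, due to Devyver, Fraas and Pinchover \cite{DFP}.

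Let $\Sigma\subsetneq\Sph^{n-1}$ be a domain, $n\ge3$, and let $\Omega=\{r\vartheta\mid r>0,\ \vartheta\in\Sigma\}$. Write $\delta=\delta_\Omega$ for the distance to $\partial\Omega$, and set
\[
P_\mu:=-\Delta-\frac{\mu}{\delta^2},\qquad \mu_0:=\sup\{\mu\mid P_\mu\ge0\text{ in }\Omega\}.
\]
For $\mu\le\mu_0$, let $\lambda(\mu)\ge0$ be the best constant in
\begin{equation}\label{hardy}
\int_\Omega|\nabla\varphi|^2\dd x-\mu\int_\Omega\frac{\varphi^2}{\delta^2}\dd x\ge\lambda(\mu)\int_\Omega\frac{\varphi^2}{|x|^2}\dd x\qquad\forall\varphi\in C_0^\infty(\Omega).
\end{equation}
We phrase optimality so as to include the case $\lambda(\mu)=0$.

\begin{definition}\label{def:opt}
Inequality \eqref{hardy} is \emph{optimal} if the following hold.
\begin{enumerate}
\item[(a)] The operator $P_\mu-\lambda(\mu)|x|^{-2}$ is critical in $\Omega$.
\item[(b)] For each $R>0$, $\lambda(\mu)$ is still the best constant for functions supported in $\{|x|<R\}$, and for functions supported in $\{|x|>R\}$.
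\item[(c)] The ground state $\psi$ of the operator in (a) is such that $\int\psi^2|x|^{-2}\dd x$ diverges both at $0$ and at infinity.
\item[(d)] The Friedrichs extension of $|x|^2P_\mu$ in $L^2(\Omega,|x|^{-2}\dd x)$ has spectrum and essential spectrum $[\lambda(\mu),\infty)$.
\end{enumerate}
\end{definition}

Our starting point is the following result of Devyver, Pinchover and Psaradakis.

\begin{theorem}[{\cite[Theorems 5.4 and 5.6]{DPP}}]\label{thm:DPP}
Inequality \eqref{hardy} is optimal if $\Sigma$ is Lipschitz and $\mu<\mu_0$, and also if $\Sigma\in C^2$ and $\mu=\mu_0$. If $\Sigma\in C^2$ and $\mu_0<1/4$, then $\lambda(\mu_0)=0$.
\end{theorem}

The $C^2$ hypothesis enters through the study of an operator on $\Sigma$, whose extension to Lipschitz domains is left open in \cite[Remark 3.6]{DPP}. The same hypothesis appears in the work of Marcus, Mizel and Pinchover \cite{MMP} and of Brezis and Marcus \cite{BM} on bounded domains. For the existence of minimizers of the Hardy quotient, it was relaxed to $C^{1,\gamma}$ by Lamberti and Pinchover \cite{LP} and, with weights, by Das, Pinchover and Devyver \cite{DPD}.

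Our aim is to find exactly how much regularity Theorem~\ref{thm:DPP} requires. A \emph{modulus} is a nondecreasing concave function $\omega:(0,\infty)\to(0,\infty)$. We write $\Sigma\in C^{1,\omega}$ if near each boundary point, in some smooth chart, $\Sigma$ is the epigraph of a Lipschitz function $g$ with $|\nabla g(x)-\nabla g(x')|\le C\omega(|x-x'|)$ a.e. If $\omega(0+)>0$, this is the class of Lipschitz domains. Put
\[
\Phi(T)=\Phi_n(T):=\begin{cases}1&n=3,\\ \sqrt T\,\log T&n=4,\\ T^{(n-3)/(n-2)}&n\ge5.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\omega$ be a modulus, and consider the condition
\begin{equation}\label{cond}
\lim_{r\to0}\omega(r)\,\Phi_n\Big(\log\frac1r\Big)=0.
\end{equation}
\begin{enumerate}
\item If \eqref{cond} holds, then \eqref{hardy} is optimal for every $\Sigma\in C^{1,\omega}$ and every $\mu\le\mu_0$.
\item If \eqref{cond} fails, then for each $\Lambda\in[0,(n-1)^2/4)$ there are $\Sigma\in C^{1,\omega}$ and a continuous function $W>0$ on $\Sigma$ such that $\mu_0=1/4$, $\lambda(1/4)=\Lambda$, and
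\[
P_{1/4}-\frac{\Lambda+W(x/|x|)}{|x|^2}\ge0\qquad\text{in }\Omega.
\]
In particular, \eqref{hardy} is not optimal for $\mu=\mu_0$.
\end{enumerate}
\end{theorem}

Every H\"older or Dini modulus satisfies \eqref{cond}. If $\omega(r)=(\log\frac1r)^{-\alpha}$ near $0$, then \eqref{cond} means that $\alpha>(n-3)/(n-2)$. So the endpoint statement of Theorem~\ref{thm:DPP} is false for Lipschitz cones in every dimension $n\ge3$. For $C^1$ cones it is true when $n=3$ and false when $n\ge4$.

Theorem~\ref{thm:main} concerns regularity classes, and an individual cone may satisfy the conclusion for other reasons. Call $\Omega$ \emph{weakly mean convex} if $\Delta\delta\le0$ in the sense of distributions; convex cones have this property. Call $\Omega$ \emph{polyhedral} if it is a Boolean combination of finitely many half-spaces bounded by hyperplanes through $0$.

\begin{theorem}\label{thm:rough}
Inequality \eqref{hardy} is optimal in each of the following cases.
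\begin{enumerate}
\item $\mu<\mu_0$, and $\Sigma$ is arbitrary.
\item $\mu=\mu_0<1/4$ and $\Sigma\in C^1$. In this case $\lambda(\mu_0)=0$.
\item $\mu=\mu_0$, and either $\Omega$ is weakly mean convex or $\Sigma$ satisfies a uniform exterior ball condition.
\item $\mu=\mu_0$, and $\Omega$ is polyhedral.
\end{enumerate}
\end{theorem}

The function $\Phi$ arises as follows. For a Lipschitz graph of dimension $n-2\ge2$ and slope $\eps$, the squared deviations from affine functions, measured in the supremum norm, can add up to $\eps^2\Phi(m)^2/m$ over $m$ dyadic scales. The Hardy inequality with constant $1/4$ tolerates a loss of order $1/m$ over these scales. Such square functions go back to Dorronsoro \cite{Do} and Jones \cite{J}. That their supremum version can diverge for Lipschitz graphs of higher dimension is an observation of Jones and Fang \cite{Fa}. What we need is the exact rate of divergence, and its link with Hardy's inequality.

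The paper is organized as follows. Section~\ref{sec:pre} reduces optimality to the existence of a ground state in $L^2(\Sigma)$. Section~\ref{sec:gs} proves Theorem~\ref{thm:rough} and treats $C^1$ cones in $\R^3$. In Section~\ref{sec:flat} we prove a Hardy inequality with a logarithmic remainder under \eqref{cond}, and in Section~\ref{sec:peaks} we show that its hypothesis on the slope is sharp. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
Throughout, $N:=n-1$ and $d:=n-2$. A \emph{test function} is a compactly supported Lipschitz function, and $\|\cdot\|$ is the $L^2$ norm. Let $\rho$ be the spherical distance to $\partial\Sigma$. On $\Sigma$ we have $\delta=\sin\min(\rho,\pi/2)$, so that
\begin{equation}\label{dr}
0\le\delta^{-2}-\rho^{-2}\le1.
\end{equation}
For test functions $u$ on $\Sigma$ put
\[
q_\mu(u):=\int_\Sigma\Big(|\nabla u|^2-\mu\frac{u^2}{\delta^2}\Big),\qquad\sigma(\mu):=\inf_{\|u\|=1}q_\mu(u).
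\]
We often use the IMS localization formula: if $\sum\chi_j^2=1$, then
\begin{equation}\label{ims}
q_\mu(u)=\sum_jq_\mu(\chi_ju)-\int_\Sigma\sum_j|\nabla\chi_j|^2u^2 .
\end{equation}

Write $\varphi(x)=|x|^{(2-n)/2}w(t,x/|x|)$ with $t=\log|x|$. Then $\int\varphi^2|x|^{-2}\dd x=\int_\R\|w\|^2\dd t$, and the left side of \eqref{hardy} equals
\begin{equation}\label{ef}
\int_\R\Big(\|w_t\|^2+q_\mu(w)+\frac{(n-2)^2}4\|w\|^2\Big)\dd t .
\end{equation}
Hence, as in \cite{Da,DPP}, $\lambda(\mu)=(n-2)^2/4+\sigma(\mu)$. We use this to define $\lambda(\mu)\in[-\infty,\infty)$ for all $\mu$. Then $\mu\le\mu_0$ if and only if $\lambda(\mu)\ge0$. For Lipschitz cones $0<\mu_0\le1/4$ \cite[Lemma 2.6]{DPP}. For a half-space in $\R^n$, $\lambda(1/4)=(n-1)^2/4$ (see \cite{FTT} and \cite[Example 5.7]{DPP}).

We say that $\sigma(\mu)$ is \emph{attained} if it is finite and some normalized minimizing sequence $\{u_k\}$ converges in $L^2(\Sigma)$. We may take $u_k\ge0$. The limit $\phi$ is then an eigenfunction of the Friedrichs extension, and $\phi>0$ by the Harnack inequality. The next lemma uses the product null-sequences of \cite{DPP}.

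\begin{lemma}\label{lem:red}
If $\mu\le\mu_0$ and $\sigma(\mu)$ is attained, then \eqref{hardy} is optimal, with ground state $\psi=|x|^{(2-n)/2}\phi(x/|x|)$.
\end{lemma}
\begin{proof}
Choose $k_j\to\infty$ with $q_\mu(u_{k_j})-\sigma(\mu)\le j^{-2}$, and let $w_j=(1-|t|/j)_+u_{k_j}$. By \eqref{ef}, the form of $P_\mu-\lambda(\mu)|x|^{-2}$ is $O(1/j)$ on the corresponding functions $\varphi_j$, and $\varphi_j\to\psi$ in $L^2_{\rm loc}$. If this form dominates a weight $V\ge0$, Fatou's lemma gives $\int V\psi^2=0$. This proves (a), and (c) follows from the formula for $\psi$. Property (b) is the invariance of \eqref{ef} under translations in $t$. Finally, the operator in (d) is unitarily equivalent to $-\partial_t^2\otimes1+1\otimes L$, where $L$ is self-adjoint in $L^2(\Sigma)$ and the bottom of its spectrum is $\lambda(\mu)$. This gives (d).
\end{proof}

\begin{lemma}\label{lem:att}
The infimum $\sigma(\mu)$ is attained in each of the following cases.
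\begin{enumerate}
\item[(i)] $\mu\le0$, or $\sigma(\mu')>-\infty$ for some $\mu'>\mu$.
\item[(ii)] $\sigma(\mu)>-\infty$, and $\int u_k^2\rho^{-1/2}$ is bounded for some normalized minimizing sequence.
\item[(iii)] $\mu=1/4$, and there are $c,C>0$ such that all test functions satisfy
\begin{equation}\label{LH}
c\int_\Sigma\frac{u^2}{\rho^2\log^2(10/\rho)}\le q_{1/4}(u)+C\|u\|^2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $0<\mu<\mu'$ we have $q_\mu=(1-\mu/\mu')q_0+(\mu/\mu')q_{\mu'}$, and for $\mu\le0$ we have $q_\mu\ge q_0$. So minimizing sequences are bounded in $H_0^1(\Sigma)$, and Rellich's theorem applies.

(ii) Use \eqref{ims} with $\chi_1^2+\chi_2^2=1$ and $\chi_1$ compactly supported. It shows that $\{u_k\}$ is bounded in $H^1_{\rm loc}$. The weighted bound prevents loss of mass at $\partial\Sigma$, so $\{u_k\}$ is precompact in $L^2$.

(iii) By the same argument, the form domain embeds compactly in $L^2$.
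\end{proof}

By \eqref{dr} and \eqref{ims}, inequality \eqref{LH} holds as soon as
\begin{equation}\label{LH0}
\int\Big(|\nabla u|^2-\frac{u^2}{4\rho^2}\Big)\ge c\int\frac{u^2}{\rho^2\log^2\rho}
\end{equation}
for all test functions supported in some strip $\{\rho<\rho_0\}$.

\section{Ground states on the cross-section}\label{sec:gs}
We begin with a variant of the logarithmic remainder estimates of \cite{BM,BFT}. The function $h(s)=(s\log\frac1s)^{1/2}$ satisfies
\begin{equation}\label{h}
-h''=\frac1{4s^2}\Big(1+\frac1{\log^2s}\Big)h,\qquad0\le h'\le\frac h{2s}\qquad(0<s<1/e).
\end{equation}

\begin{lemma}\label{lem:mc}
Suppose that $\Omega$ is weakly mean convex, or that $\Sigma$ satisfies the exterior ball condition with radius $r_0<1$. Then $\mu_0\le1/4$, and \eqref{LH} holds with constants depending only on $n$ and, in the second case, on $r_0$.
\end{lemma}
\begin{proof}
In both cases $\Delta_S\rho\le K$ in $\{\rho<1\}$, in the sense of distributions, for a constant $K$. In the first case $\Delta_S\delta\le-N\delta\le0$, so $\Delta_S\rho=\Delta_S\delta/\cos\rho+\tan\rho\le\tan1$. In the second, $\rho+r_0$ is the infimum of the distances to the centres of the exterior balls, so $\Delta_S\rho\le d\cot r_0$. By \eqref{h}, for $\rho<1/e$,
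\[
-\Delta_Sh(\rho)\ge\Big(\frac1{4\rho^2}+\frac1{4\rho^2\log^2\rho}-\frac K{2\rho}\Big)h(\rho).
\]
Testing with $u^2/h(\rho)$ gives \eqref{LH0} with $c=1/8$ and $\rho_0=\rho_0(K)$.

Next, take a shortest geodesic from a point of $\Sigma$ to $\partial\Sigma$. Choose normal coordinates at its endpoint in which it lies on the positive $x_N$-axis. A subsequence of the functions $k\rho(\cdot/k)$ converges locally uniformly. The limit is superharmonic in $\{x_N>0\}$, is at least $x_N$, and equals $x_N$ on the positive axis. So it equals $x_N$ in the half-space. Since the Hardy constant of a half-space is $1/4$, rescaling a test function gives $\sigma(\mu)=-\infty$ for $\mu>1/4$.
\end{proof}

In the next lemma, cones may be disconnected and of any dimension. Primes refer to the cone $\Omega'$.

\begin{lemma}\label{lem:edge}
Let $p\in\partial\Sigma$, and suppose that near $p$ the cone $\Omega$ coincides with $\Omega'\times\R p$, where $\Omega'\subset p^\perp\setminus\{0\}$ is an open cone with cross-section $\Sigma'$. Let $r$ be the spherical distance to $p$, and put $\mathfrak b(w):=q'_\mu(w)+\frac{(N-2)^2}4\|w\|^2_{L^2(\Sigma')}$.

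If $\lambda'(\mu)<0$, then $\sigma(\mu)=-\infty$. If $\lambda'(\mu)\ge0$, then all test functions $u$ supported close enough to $p$ satisfy
\begin{equation}\label{edge}
q_\mu(u)\ge\int\Big(\frac{\mathfrak b(w)}{r^2}+\frac2r\|w\|_{L^2(\Sigma')}^2\Big)\dd r,\qquad w:=(\sin r)^{(N-1)/2}u .
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates $(r,\vartheta)$ about $p$ we have $\delta=\delta'(\vartheta)\sin r$ for small $r$. An integration by parts gives
\begin{equation}\label{polar}
q_\mu(u)=\int\Big(\|w_r\|^2-\frac{\|w\|^2}{4\sin^2r}+\frac{\mathfrak b(w)}{\sin^2r}-\frac{(N-1)^2}4\|w\|^2\Big)\dd r,
\end{equation}
with norms in $L^2(\Sigma')$. If $\mathfrak b$ takes a negative value, use product functions and the sharpness of the one-dimensional Hardy inequality. If $\mathfrak b\ge0$, use the one-dimensional inequality with remainder $(2r\log r)^{-2}$ given by \eqref{h}.
\end{proof}

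\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By Lemma~\ref{lem:red} it suffices to show that $\sigma(\mu)$ is attained.

(1) This is Lemma~\ref{lem:att}(i).

(2) Near a boundary point, $\Sigma$ is an epigraph of arbitrarily small slope, in an almost Euclidean metric. The one-dimensional Hardy inequality on vertical lines and \eqref{ims} give $\sigma(\mu)>-\infty$ for all $\mu<1/4$ (cf.\ \cite{Da}). So Lemma~\ref{lem:att}(i) applies. The concave function $\lambda$ is finite, hence continuous, on $(-\infty,1/4)$. Therefore $\lambda(\mu_0)=0$.

(3) Combine Lemma~\ref{lem:mc} with Lemma~\ref{lem:att}(i) if $\mu_0<1/4$, and with Lemma~\ref{lem:att}(iii) if $\mu_0=1/4$.

(4) By Lemma~\ref{lem:att}(ii) it is enough to prove the following claim. For every open polyhedral cone not containing $0$, connected or not, $\sigma(\mu)>-\infty$ implies $q_\mu(u)+C\|u\|^2\ge c\int u^2/\delta$ for some $c,C>0$.

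We use induction on the dimension. In dimension one, $\delta=1$ on the cross-section and the claim is trivial. In higher dimension, Lemma~\ref{lem:edge} applies at each $p\in\partial\Sigma$ with $\Omega'$ polyhedral, and shows that $\mathfrak b\ge0$. The induction hypothesis then gives $\mathfrak b(w)+\|w\|^2\ge c\int_{\Sigma'}w^2/\delta'$. By \eqref{edge}, functions supported near $p$ satisfy
\[
q_\mu(u)\ge c\int\frac{u^2}{r\delta'}\ge\frac c2\int\frac{u^2}\delta .
\]
A finite partition of unity and \eqref{ims} complete the induction.
\end{proof}

\begin{remark}\label{rem:sector}
A plane sector of angle greater than $\beta_{\rm cr}\approx1.546\pi$ has Hardy constant less than $1/4$ \cite{Da,BT}. Let $\Omega'$ be such a sector, of angle less than $2\pi$, and let $\Omega=\Omega'\times\R$. By Lemma~\ref{lem:edge}, $\mu_0=\mu_0'<1/4$ and $\sigma(1/4)=-\infty$. Here \eqref{polar} holds on all of $(0,\pi)$, and the positive solution $\sqrt{\sin r}$ of $-w''-w/(4\sin^2r)=w/4$ gives $\lambda(\mu_0)\ge1/4$. Thus the last assertion of Theorem~\ref{thm:DPP} also fails for Lipschitz cones.
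\end{remark}

For $n=3$ we can obtain a ground state without proving \eqref{LH}.

\begin{proposition}\label{prop:three}
If $n=3$, $\Sigma\in C^1$ and $\mu_0=1/4$, then $\sigma(1/4)$ is attained.
\end{proposition}
\begin{proof}
Let $1/5<\mu_k\uparrow1/4$, and let $\phi_k\in H_0^1(\Sigma)$ be the normalized positive minimizer of $q_{\mu_k}$. The function $\sigma$ is nonincreasing and upper semicontinuous, so $q_{1/4}(\phi_k)\le\sigma(\mu_k)\to\sigma(1/4)$. Since $|\Delta_S\phi_k|\le C\rho^{-2}\phi_k$, the Harnack inequality holds on the balls $B(\vartheta,\rho(\vartheta)/2)$, and $|\nabla\phi_k|\le C\phi_k/\rho$, with uniform constants.

Put $I_k=\int\phi_k\rho^{-5/4}$. This is finite, since $\phi_k/\rho$ and $\rho^{-1/4}$ lie in $L^2$. Given $\theta>0$, there is a smooth vector field $Y$ on $\Sph^2$ with $|Y-\nabla\rho|\le\theta$ near $\partial\Sigma$, because $\Sigma\in C^1$. Test the equation for $\phi_k$ with $\rho^{3/4}\in H_0^1$, replace $\nabla\rho$ by $Y$, and integrate by parts:
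\begin{align*}
\mu_kI_k&\le\frac34\int\rho^{-1/4}\nabla\rho\cdot\nabla\phi_k+C\\
&\le\frac34\int\rho^{-1/4}Y\cdot\nabla\phi_k+C\theta I_k+C_\theta
\le\Big(\frac3{16}+C'\theta\Big)I_k+C'_\theta .
\end{align*}
Since $3/16<1/5$, a small $\theta$ shows that $I_k$ is bounded. As $\Sigma$ is two-dimensional, the Harnack inequality gives $\phi_k\le C\rho^{-3/4}$. Hence $\int\phi_k^2\rho^{-1/2}\le CI_k$ is bounded. Approximate $\phi_k$ in $H_0^1$ by test functions and apply Lemma~\ref{lem:att}(ii).
\end{proof}

\section{A Hardy inequality near an almost flat boundary}\label{sec:flat}
For a Lipschitz function $g:\R^d\to\R$, let $U_g:=\{X=(x,x_N)\in\R^N\mid x_N>g(x)\}$. In $U_g$, the letter $\rho$ denotes the Euclidean distance to $\partial U_g$. For $u=\rho^{1/2}v$,
\begin{equation}\label{Q}
\int\Big(|\nabla u|^2-\frac{u^2}{4\rho^2}\Big)=Q(v):=\int\big(\rho|\nabla v|^2+v\nabla\rho\cdot\nabla v\big).
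\end{equation}
Let $g$ be $\eps$-Lipschitz. Write $y=x_N-g(x)$ and $\nabla\rho=\nu=(\nu',\nu_N)$. Every boundary point is the vertex of a downward cone of slope $\eps$ outside $U_g$, and of an upward one inside. It follows that, almost everywhere,
\begin{equation}\label{nu}
|\nu'|\le\eps,\qquad1-\eps^2\le\nu_N\le1,\qquad\rho\le y\le\sqrt{1+\eps^2}\,\rho .
\end{equation}

\begin{proposition}\label{prop:flat}
Let $n\ge4$. There are $c_0,m_0>0$, depending only on $n$, with the following property. If $m\ge m_0$ is an integer and $g$ is $\eps$-Lipschitz with $\eps\le c_0/\Phi(m)$, then \eqref{LH0} holds with $c=1/9$ for all test functions in $U_g$ supported in $\{2^{-m}<\rho<1/2\}$.
\end{proposition}
\begin{proof}
We may assume that $\eps\le1/10$. We work in the volume-preserving coordinates $(x,y)$, in which $v=\rho^{-1/2}u$ is supported in $\{2^{-m}<y<1\}$. It suffices to prove that
\begin{equation}\label{goal}
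\Big|\int v\nabla\rho\cdot\nabla v\Big|\le\frac12\int\rho|\nabla v|^2 .
\end{equation}
Indeed, the assertion then follows from \eqref{Q}, \eqref{nu} and the one-dimensional inequality $\int_0^1yv_y^2\dd y\ge\frac14\int_0^1v^2(y\log^2y)^{-1}\dd y$.

\medskip\noindent\emph{Step 1: a divergence-free field.}
Let $g_y$ be the mollification of $g$ at scale $y$, by a nonnegative radial kernel supported in the unit ball. Put
\[
H:=|\partial_yg_y|+y|\nabla_{x,y}\nabla g_y|,\qquad E:=\eps^2+|\nu'+\nabla g_y|+H .
\]
Then $E\le C\eps$. By \eqref{nu}, $\nabla\rho\cdot\nabla v=\nu'\cdot\nabla_xv+(1+O(\eps^2))v_y$. The field $\big(\partial_y(y\nabla g_y),\,-1-y\Delta g_y\big)$ is divergence free in $(x,y)$, so its integral against $v\nabla_{x,y}v$ vanishes. Adding this integral, we obtain
\begin{equation}\label{step1}
\Big|\int v\nabla\rho\cdot\nabla v\Big|\le C\Big(\int\frac{E^2v^2}y\Big)^{1/2}\Big(\int y|\nabla v|^2\Big)^{1/2}.
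\end{equation}

\medskip\noindent\emph{Step 2: two square functions.}
In this proof $r,s,l$ denote integer powers of $2$. Define
\begin{align*}
\gamma_r(x)&:=\sup\{H(z,y)\mid|z-x|_\infty\le2r,\ r/2\le y\le r\},\\
\beta_r(x)&:=r^{-1}\sup\{|g(z)-g_r(z)|\mid|z-x|\le r\}.
\end{align*}
Let $J\subset\R^d$ be a dyadic cube of side $l_J\le1$. Each component $F$ of $(\partial_yg_y,y\nabla_{x,y}\nabla g_y)$, and each $y^{|\alpha|}\partial^\alpha F$, is a convolution of $\nabla g$, at scale $y$, with a fixed $C_0^\infty$ kernel of mean zero. By Sobolev's inequality, $\gamma_r(x)^2$ is at most $C$ times the sum of the mean squares of finitely many of these functions over the box in its definition. Restricting $\nabla g$ to a fixed dilate of $J$ and using Plancherel's theorem, we get
\begin{equation}\label{gamma}
\sum_{r\le l_J}\int_{7J}\gamma_r^2\le C\eps^2|J| .
\end{equation}

For $s\le r$ we have $\sup_{B(x,r)}|g_s-g_{s/2}|^2\le Cs^{2-d}\int_{B(x,2r)}\gamma_s^2$. Also $|g-g_s|\le\eps s$. Hence, for $r\le l_J$ and every $k\ge1$,
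\[
\|\beta_r\|_{L^2(3J)}\le C\eps2^{-k}|J|^{1/2}+C\sum_{i=0}^{k-1}2^{i(d/2-1)}\|\gamma_{2^{-i}r}\|_{L^2(7J)} .
\]
Choose $k$ with $2^k\asymp m^{1/d}$. Then $2^{-k}\sqrt m$ and $\sum_{i<k}2^{i(d/2-1)}$ are both at most $C\Phi(m)/\sqrt m$. Take the $\ell^2$ norm over the at most $3m$ values of $r$ in $[m^{-2}2^{-m},l_J]$. By \eqref{gamma},
\begin{equation}\label{beta}
\sum_{m^{-2}2^{-m}\le r\le l_J}\int_{3J}\beta_r^2\le C\eps^2\frac{\Phi(m)^2}m|J| .
\end{equation}

\medskip\noindent\emph{Step 3: the nearest boundary point.}
Let $I$ be a dyadic cube with centre $x_I$ and side $l\in[2^{1-m},1]$, and let $\widehat I=I\times(l/2,l]$ in the coordinates $(x,y)$. Put
\[
a=\nabla g_l(x_I),\qquad\nu_a=\frac{(-a,1)}{\sqrt{1+|a|^2}},\qquad\Gamma_l=\sum_{m^{-2}l\le s\le l}\gamma_s .
\]
The map $(z',t)\mapsto(z',g(z'))+t\nu_a$ differs from the identity by a $3\eps$-Lipschitz map, so it is uniformly bi-Lipschitz. Write $X\in\widehat I$ as $X=Z'+t\nu_a$ with $Z'=(z',g(z'))$. Let $Z=(z,g(z))$ be the boundary point nearest to $X$, which is unique for a.e.\ $X$. Then $l/3\le t\le2l$, $|z'-x|\le2\eps l$ and $|z-x|\le\eps l$. Consequently $z'\in2I$, $|Z-Z'|\le l/2$, and $|\nu-\nu_a|\le2|Z-Z'|/t$. Moreover $|a-\nabla g_y(x)|+H(x,y)\le C\gamma_l(z')$. Thus
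\begin{equation}\label{E1}
E(X)\le C\big(\eps^2+\gamma_l(z')+|Z-Z'|/l\big).
\end{equation}

Suppose that $|Z-Z'|\ge m^{-2}l$, and choose $r$ with $r/2<|Z-Z'|\le r$. Expanding $|X-Z|^2\le|X-Z'|^2$ gives
\[
|Z-Z'|^2\le2t\,\nu_a\cdot(Z-Z')\le4l\,|g(z)-g(z')-a\cdot(z-z')| .
\]
Replace $g$ by $g_r$, and use Taylor's formula together with $|\nabla g_r(z')-a|\le C\Gamma_l(z')$. The right side is then seen to be at most $Clr(\beta_r+\Gamma_l)(z')$. So, for a constant $C_*$, either $r/l\le C_*\Gamma_l(z')$ or $r/l\le C_*\beta_r(z')$. In all cases \eqref{E1} gives $E(X)^2\le C(\eps^4+m^{-4}+S_l(z'))$, where
\[
S_l:=\Gamma_l^2+\sum_{m^{-2}l\le r\le l}\Big(\frac rl\Big)^2\mathbf 1_{\{r/l\le C_*\beta_r\}} .
\]
Changing variables to $(z',t)$, we find
\[
\kappa_I:=\int_{\widehat I}\frac{E^2}y\le C\int_{2I}(\eps^4+m^{-4}+S_l).
\]

We sum this over $I\subset J$. By Cauchy--Schwarz, $\sum_l\Gamma_l^2\le C\log^2m\sum_s\gamma_s^2$, and $\log^2m\le C\Phi(m)^2/m$. For fixed $r$, the remaining terms form a geometric series in $l$ with sum at most $C\beta_r^2$. So \eqref{gamma} and \eqref{beta} give
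\begin{equation}\label{carl}
\sum_{I\subset J}\kappa_I\le B|J|,\qquad B:=C\Big(\eps^4m+m^{-3}+\frac{\eps^2\Phi(m)^2}m\Big).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The dyadic Carleson embedding theorem (cf.\ \cite[Ch.~II, \S2]{St}) states that \eqref{carl}, for all $J$, implies $\sum_I\kappa_I\langle V\rangle_I^2\le CB\|V\|^2$ for all $V\in L^2(\R^d)$. Here the brackets denote averages. Take $V(x)=\sup_y|v(x,y)|$, so that $V^2\le m\int yv_y^2\dd y$. By $E\le C\eps$ and Poincar\'e's inequality on $\widehat I$,
\[
\int_{\widehat I}\frac{E^2v^2}y\le2\kappa_I\langle v\rangle_{\widehat I}^2+C\eps^2\int_{\widehat I}y|\nabla v|^2 .
\]
Also $|\langle v\rangle_{\widehat I}|\le\langle V\rangle_I$. Summing over $I$,
\[
\int\frac{E^2v^2}y\le C(mB+\eps^2)\int y|\nabla v|^2 .
\]
Since $\Phi(m)\ge\sqrt m$, we have $mB+\eps^2\le C(c_0^2+c_0^4+m^{-2})$. For small $c_0$ and large $m_0$, \eqref{goal} now follows from \eqref{step1}.
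\end{proof}

\begin{proposition}\label{prop:LH}
Let $n\ge4$. If \eqref{cond} holds and $\Sigma\in C^{1,\omega}$, then \eqref{LH} holds.
\end{proposition}
\begin{proof}
Put $t=\log(1/\rho)$ and fix $K>1$. First let $u$ be supported in $\{T<t<K^2T\}$. Put $r=e^{-T/2}$ and $m=\lceil2K^2T\rceil$. Localize $u$, as in \eqref{ims}, to balls of radius $r$ centred on $\partial\Sigma$. This costs a potential of size $Cr^{-2}\le C/\rho$.

In normal coordinates at the centre of such a ball, $\Sigma$ agrees within distance $3r$ with some $U_g$. By \eqref{cond}, we can take $g$ with Lipschitz constant at most $C\omega(r)=o(1/\Phi(m))$ as $T\to\infty$. The metric is Euclidean up to a factor $1+O(r^2)$. Passing to the Euclidean form therefore costs such a factor and a potential of size $Cr^2/\rho^2$. Both potentials are $o((\rho t)^{-2})$ on the support of $u$. By Proposition~\ref{prop:flat}, \eqref{LH0} holds for $u$ with $c=1/10$, provided $T\ge T_0(K)$.

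Now take $\chi\in C_0^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)^2=1$, and put $\chi_j=\chi(\log_Kt-j)$. These functions are supported in strips of the above form, and $\sum|\nabla\chi_j|^2\le C(\rho t\log K)^{-2}$. Fix $K$ large and localize with the $\chi_j$. This gives \eqref{LH0} with $c=1/20$ in a thin enough strip $\{\rho<\rho_0\}$.
\end{proof}

\section{Boundaries with many peaks}\label{sec:peaks}
We now show that the slope $1/\Phi(m)$ in Proposition~\ref{prop:flat} has the right order. Let $R>0$ and $0<b\le1$. We call $(z,R,b)$ a \emph{peak} of a function $f:\R^d\to\R$ if, for some $a$ with $|a|\le1$,
\begin{equation}\label{peak}
f(x)-f(z)-a\cdot(x-z)\le b\varrho\Big(\frac\varrho R-1\Big)\qquad\forall x\in\R^d,\quad\varrho:=|x-z| .
\end{equation}
We shall see that each peak lowers the form $Q$ by an amount of order $b^2R^d$.

\begin{lemma}\label{lem:peaks}
Let $n\ge4$. There are $c_2>0$ and $C_2\ge1$, depending only on $n$, such that the following holds for $A\ge1$, $m\ge m(A)$ and $\eps=A/\Phi(m)$. There is a $2\eps$-Lipschitz function $f$, supported in $[-1,2]^d$, with $0\le f\le e^{-m}$, which has a finite family of peaks such that
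\begin{enumerate}
\item[(i)] $z\in[0,1]^d$ and $e^{-C_2m}\le R/(4b)\le e^{-m/2}/5$;
\item[(ii)] for two peaks with the same $z$, the ratios $R/b$ differ by a factor of at least $2$;
\item[(iii)] $\sum b^2R^d\ge c_2A^2/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1: $d\ge3$.} Let $K\ge4$ be an integer depending only on $d$, to be fixed below. Put $\kappa=m^{-1/d}$ and $b=\eps\kappa=A/m$. For $m\le j<2m$, let $D_j=K^{-j}$ and $\mathcal Z_j=KD_j\mathbb Z^d\cap[0,1)^d$. Define
\[
f(x)=\max_j\max_{z\in\mathcal Z_j}\big(bD_j-\eps|x-z|\big)_+ .
\]
The spike with index $(j,z)$ has height $bD_j$ and base radius $\kappa D_j$. Call it \emph{good} if $|z-z'|\ge\kappa D_i+2\sqrt{D_iD_j}$ for every other spike $(i,z')$ with $i\le j$. This is automatic for $i=j$. A ball of radius $s$ contains at most $(1+2s/(KD_j))^d$ points of $\mathcal Z_j$. Summing over $k=j-i$, the proportion of spikes of generation $j$ that are not good is at most
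\[
\sum_{k=1}^m\big(K^{-k}+2\kappa K^{-1}+4K^{-1-k/2}\big)^d\le C_dK^{-d}(1+m\kappa^d)=2C_dK^{-d}.
\]
Fix $K$ so that this is at most $1/2$.

Let $(j,z)$ be good. We claim that every spike lies below the function $bD_j+b\varrho(\varrho/D_j-1)$. This function is at least $3bD_j/4$, which takes care of later generations and of points outside the base of a spike. For the spike $(j,z)$ itself, use $b\le\eps$. On the base of any other spike of generation $i\le j$ we have $\varrho\ge2\sqrt{D_iD_j}$, so $b\varrho(\varrho/D_j-1)\ge b\varrho^2/(2D_j)\ge2bD_i$. This proves the claim.

Thus $(z,D_j,b)$ is a peak, with $a=0$. Good spikes have distinct centres, so (ii) holds, and (i) is clear. Each generation contributes at least $K^{-d}b^2/2$ to the sum in (iii), and $mb^2=A^2/m$.

\medskip\noindent\emph{Case 2: $d=2$.} Here we add up spikes with a logarithmic profile. Let $k=\lfloor\frac14\log_2m\rfloor$ and $\kappa=2^{-k}$. Let $\Pi$ be the convex piecewise affine function on $[0,\infty)$ which vanishes on $[1,\infty)$, has slope $-2^i\kappa$ on $(2^{-i-1},2^{-i})$ for $0\le i<k$, and has slope $-1$ on $(0,\kappa)$. Then $0\le\Pi\le1$, and
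\begin{equation}\label{Pi}
\int_{\R^2}|\nabla\Pi(|x|_\infty)|^2\dd x=(3k+4)\kappa^2,\qquad\Pi(0)-\Pi(s)\ge\frac{k\kappa}4\quad\text{for }s\ge\sqrt\kappa .
\end{equation}
Let $j_0=\lfloor1/(k\kappa^2)\rfloor\le\sqrt m$, and $D_j=4^{-m}m^{-3j}$ for $1\le j\le j_0$.

Start with $F_0=0$. Given $F_{j-1}$, tile $[0,1]^2$ by squares of side $4D_j$. Call the centre $z$ of a square \emph{good} if $F_{j-1}$ is affine on $B(z,mD_j)$ with slope at most $\eps$. Set
\[
F_j(x)=F_{j-1}(x)+\sum_{z\text{ good}}\eps D_j\,\Pi\big(|x-z|_\infty/D_j\big),\qquad f=F_{j_0}.
\]
By induction each $F_j$ is $2\eps$-Lipschitz, and $0\le f\le\eps\sum D_j\le e^{-m}$.

At least half of the centres in each generation are good. To see this, note that $F_{j-1}$ is affine on the support of each new spike, so $\nabla F_{j-1}$ is orthogonal to $\nabla(F_j-F_{j-1})$ in $L^2$. By \eqref{Pi}, $\|\nabla F_j\|^2\le j\eps^2k\kappa^2/4\le\eps^2/4$. So the set $\{|\nabla F_{j-1}|>\eps\}$ has area at most $1/4$. Next, the creases of generation $i$ consist of at most $CkD_i^{-2}$ segments of length at most $3D_i$. The $2mD_j$-neighbourhood of all creases with $i<j$ has area at most $Ckm\sum_{i<j}D_j/D_i\le Ck/m^2$. Every square whose centre is not good lies in one of these two sets.

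Let $z$ be good in generation $j$, and put $D=D_j$ and $a=\nabla F_{j-1}(z)$. For integers $0\le i\le k/2$ put
\[
R=2^{-i}D,\qquad b=\frac{\eps k\kappa D}{16R},\qquad\text{so that}\quad\frac{\eps m^{-1/4}}{16}\le b\le1 .
\]
We verify \eqref{peak}. By induction, no $F_{j'}$ with $j'\ge j$ is affine near $z$, and the spikes of generation $j'>j$ stay at distance at least $mD_{j'}/2$ from $z$. Hence
\[
0\le f(x)-F_j(x)\le4\eps\varrho/m\le b\varrho .
\]
If $\varrho\le2R$, then the convexity of $\Pi$ and \eqref{Pi} give
\[
F_j(x)-F_j(z)-a\cdot(x-z)\le-\eps D\frac\varrho{2R}\big(\Pi(0)-\Pi(R/D)\big)\le-2b\varrho ,
\]
and \eqref{peak} follows. If $2R\le\varrho\le mD$, the left side of the last display is nonpositive, because all spikes of generation $j$ have the same height. Again \eqref{peak} follows. If $\varrho\ge mD$, the left side of \eqref{peak} is at most $3\eps\varrho\le b\varrho(m-1)$, which suffices.

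Property (i) follows from $e^{-2m}\le D\le4^{-m}$, $D/m\le R\le D$ and $1/m\le b\le1$. Good centres of different generations are distinct, and $R/b$ is proportional to $R^2$ for fixed $z$. This gives (ii). Finally,
\[
\sum b^2R^2\ge\sum_{j=1}^{j_0}\frac1{2(4D_j)^2}\cdot\frac k2\cdot\Big(\frac{\eps k\kappa D_j}{16}\Big)^2\ge c\,\eps^2k^2\ge\frac{c_2A^2}m .\qedhere
\]
\end{proof}

From now on, $M:=\cot(1/6)$ if $n=3$, and $M:=0$ if $n\ge4$.

\begin{proposition}\label{prop:well}
Let $n\ge3$. There is $C_1$ such that for every large integer $m$ there is a smooth function $g\le0$ on $\R^d$, supported in $\{|x|\le C_1e^{-m}\}$, with the following properties. First,
\begin{equation}\label{gbounds}
|\nabla g|\le\frac{C_1}{\Phi(m)},\qquad|\nabla^2g|\le\frac{e^{C_1m}}{\Phi(m)} .
\end{equation}
Second, some test function $u\ne0$ in $U_{Mx_1+g}$, supported in $\{|X|\le C_1e^{-m}\}$, satisfies
\begin{equation}\label{well}
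\int|\nabla u|^2\le\Big(\frac14-m^{-3}\Big)\int\frac{u^2}{\rho^2}.
\end{equation}
\end{proposition}
\begin{proof}
It suffices to construct $g$ and $u$ with supports in a fixed ball, with $|\nabla g|\le C/\Phi(m)$ and $|\nabla^2g|\le e^{Cm}$. We then dilate by the factor $e^{-m}$.

Let $n=3$. Take a compactly supported Lipschitz function $g\le0$ with $Mx+g(x)=-1-M|x|$ near $0$. The domain $U_{Mx+g}$ has a corner of angle $2\pi-1/3>\beta_{\rm cr}$. By the result quoted in Remark~\ref{rem:sector} and scaling, some test function supported near this corner has Hardy quotient less than $1/4$. This persists after a slight mollification of $g$. The resulting pair works for all large $m$.

Let $n\ge4$, and take $f$ from Lemma~\ref{lem:peaks}. We first work in $U_f$, with constants independent of $A$. Let $\chi\in C_0^\infty((-2,2)^d)$, $0\le\chi\le1$, equal $1$ on $[-1,3/2]^d$. Let $\xi(s)$ equal $1$ on $[e^{-C_2m},e^{-m/2}]$, vanish outside $[e^{-2C_2m},e^{-m/4}]$, and be affine in $\log s$ on the two remaining intervals. Put $v_0=\chi(x)\xi(\rho)$. By \eqref{nu}, $\rho$ can be used as the variable on vertical lines. Since $|\xi'(s)|\le C/(ms)$,
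\[
Q(v_0)\le\frac Cm+\frac12\int\chi^2\,(\xi^2)'(\rho).
\]
Now $\int\chi^2(\xi^2)'(\rho)\,\nu_N=0$, $|1-\nu_N|\le4\eps^2$, and $\xi^2$ has total variation $2$. So $Q(v_0)\le C/m+C\eps^2$. Since $\eps^2=o(1/m)$, we get $Q(v_0)\le C_3/m$ for $m\ge m(A)$.

Consider a peak $(z,R,b)$ with vector $a$. Put $P=(z,f(z))$, $Y=R/(4b)$, and
\[
\mathcal T=\{P+t(-a',1)\mid|a'-a|<b,\ Y<t<2Y\}\subset U_f .
\]
For $X=P+t(-a',1)\in\mathcal T$ and $Z=(x,f(x))\ne P$, \eqref{peak} gives
\begin{align*}
|X-Z|^2-|X-P|^2&=|Z-P|^2-2t\big(f(x)-f(z)-a'\cdot(x-z)\big)\\
&>\varrho^2-2tb\varrho^2/R\ge0 .
\end{align*}
So $P$ is the unique boundary point nearest to $X$. On $\mathcal T$ we therefore have $\rho=|X-P|\in[Y,5Y]$ and $\Delta\rho=d/\rho$. By (i), $v_0=1$ on $\mathcal T$. By (ii) and the uniqueness of the nearest point, the sets $\mathcal T$ of different peaks are disjoint.

Let $\zeta\in C_0^\infty(\mathcal T)$, $0\le\zeta\le1$, be a fixed bump function of the variables $(a'-a)/b$ and $t/Y$. Then $\int\zeta\asymp|\mathcal T|\asymp R^dY$ and $|\nabla\zeta|\le C/R$. For $\tau>0$,
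\begin{align*}
Q(v_0+\tau\zeta)-Q(v_0)&=\tau^2\int\rho|\nabla\zeta|^2-\int\Big(\tau\zeta+\frac{\tau^2\zeta^2}2\Big)\Delta\rho\\
&\le(C\tau^2b^{-2}-c\tau)R^d .
\end{align*}
If $\tau\le1$ is a suitable small multiple of $b^2$, this is at most $-c_3b^2R^d$. Making this correction at every peak, we obtain $v$ with $0\le v\le2$ and $Q(v)\le(C_3-c_2c_3A^2)/m$. Fix $A$ so that $Q(v)\le-1/m$. Since $\int v^2/\rho\le Cm$, the Hardy quotient of $u=\rho^{1/2}v$ is at most $1/4-cm^{-2}$.

Finally, let $\tilde f$ be the mollification of $f$ at scale $e^{-3C_2m}$. Put $g=\tilde f-e^{-m}\chi_1$, where $\chi_1\ge0$ is a fixed cutoff function equal to $1$ on $[-3,3]^d$. Then $g\le0$, and its derivatives satisfy the required bounds. Translate $u$ downwards by $e^{-m}$. On its support the distance to the boundary has changed by a factor $1+O(e^{-m})$, so \eqref{well} holds.
\end{proof}

\section{The main result}\label{sec:main}
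To prove the second part of Theorem~\ref{thm:main}, we place infinitely many of the perturbations of Proposition~\ref{prop:well} near one point, and adjust the amplitude of each.

Fix $p\in\Sph^N$, and let $r$ be the spherical distance to $p$. Identify $\Sph^N\setminus\{-p\}$ with $p^\perp=\R^N$ by stereographic projection, so that $p$ becomes the origin. Let $\Sigma[G]$ be the domain corresponding to $U_{M|x|+G}$. Call $G$ \emph{admissible} if $G\le0$ and $G\in C_0^\infty(\{x_1>0\})$. Then $\Sigma[G]$ is smooth, except for two convex corners at $\pm p$ when $n=3$. So it satisfies a uniform exterior ball condition, and \eqref{LH} holds by Lemma~\ref{lem:mc}.

The cone over $\Sigma[0]$ is $\Omega'\times\R p$ with $\Omega'=U_{M|x|}$. We have
\begin{equation}\label{one}
\lambda'(1/4)\ge1 .
\end{equation}
For $n\ge4$, $\Omega'$ is a half-space and $\lambda'(1/4)=(N-1)^2/4$. For $n=3$, it is a sector of angle $\beta=1/3$. On an interval of length $\beta$ one has $\int(w'^2-w^2/(4\rho^2))\ge(2\beta)^{-2}\int w^2$ \cite{BM}. By \eqref{dr}, $\lambda'(1/4)\ge2$ in this case.

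In both cases the cone over $\Sigma[0]$ has $\lambda(1/4)\ge(n-1)^2/4$; for $n=3$, integrate the inequality for $\Omega'$ along the edge. Fix $\Lambda\in[0,(n-1)^2/4)$. Put $W=c\,r$, where $0<c\pi<(n-1)^2/4-\Lambda$. Define
\[
\mathcal E(G):=\inf_{\|u\|=1}\Big(q_{1/4}(u)-\int Wu^2\Big)\quad\text{on }\Sigma[G],\qquad\tau_\infty:=\Lambda-\frac{(n-2)^2}4 .
\]
Then $\mathcal E(0)>\tau_\infty$.

\begin{lemma}\label{lem:cont}
If $G$ and $g$ are admissible, then $\theta\mapsto\mathcal E(G+\theta g)$ is continuous on $[0,1]$.
\end{lemma}
\begin{proof}
The radius of the exterior balls can be chosen independent of $\theta$, and hence so can the constants in \eqref{LH}. Put $\ell=\log(10/\rho)$. The numbers $\mathcal E(G+\theta g)$ are bounded, so normalized almost minimizers satisfy $\int u^2(\rho\ell)^{-2}\le C$.

Let $\chi_1,\chi_2$ be fixed smooth functions of $B^{-1}\log\ell$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $\log\ell\le B$ and $\chi_1=0$ for $\log\ell\ge2B$. The error in \eqref{ims} is $O(B^{-2})$, and $\|\chi_2u\|\to0$ as $B\to\infty$, uniformly in $\theta$. Thus for every $\eta>0$ there is $\rho_0>0$ such that each $\mathcal E(G+\theta g)$ is reached, up to an error $\eta$, by a function supported in $\{\rho\ge\rho_0\}$. The function $\rho$, extended by zero, depends continuously on $\theta$ in the supremum norm. So the same test function can be used for nearby values of $\theta$, and the lemma follows.
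\end{proof}

The next lemma shows that a ground state created by a perturbation close to $p$ concentrates at $p$, where $W$ vanishes. It rests on \eqref{one}, which by \eqref{polar} is Weyl's classical limit point condition at $r=0$. The half-plane does not satisfy \eqref{one}, and this is why a corner is needed for $n=3$.

\begin{lemma}\label{lem:conc}
Let $G$ be admissible, $\tau<\mathcal E(G)$ and $\eps>0$. There is $L_0>0$ with the following property. Suppose that $L\le L_0$, that $\tilde G\le G$ is admissible, that $\Sigma[\tilde G]\setminus\Sigma[G]\subset\{r<L\}$, and that $\mathcal E(\tilde G)=\tau$. Then $\sigma(1/4)<\tau+\eps$ on $\Sigma[\tilde G]$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ and $\tilde{\mathfrak a}$ be the forms $q_{1/4}(u)-\int(W+\tau)u^2$ on $\Sigma[G]$ and on $\Sigma[\tilde G]$. Then $\mathfrak a(u)\ge\gamma\|u\|^2$ with $\gamma=\mathcal E(G)-\tau>0$. By \eqref{edge} and \eqref{one}, there is $r_0=r_0(G,\tau)$ such that $\mathfrak a(u)\ge\int(r^{-2}+r^{-1})u^2$ for $u$ supported in $\{r\le2r_0\}$.

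By \eqref{LH}, the closure of $\tilde{\mathfrak a}$ has a normalized ground state $\phi$, with eigenvalue $0$. It suffices to show that $\int W\phi^2<\eps$.

Let $f=f(r)$ be Lipschitz and vanish for $r\le L$. If $u$ is a test function on $\Sigma[\tilde G]$, then $fu$ is one on $\Sigma[G]$. Since $\delta$ increases with the domain,
\[
\mathfrak a(fu)\le\tilde{\mathfrak a}(fu)=\tilde{\mathfrak a}(u,f^2u)+\int f'^2u^2 .
\]
By \eqref{ims}, multiplication by a Lipschitz function is bounded in the form norm. Letting $u\to\phi$ in this norm, we obtain
\begin{align}
\gamma\int f^2\phi^2&\le\int f'^2\phi^2,\label{ag1}\\
\int(r^{-2}+r^{-1})f^2\phi^2&\le\int f'^2\phi^2\qquad\text{if also $f=0$ for $r\ge2r_0$}.\label{ag2}
\end{align}

Fix $\eta<r_0/2$, and let $L<\eta/2$. Since $\|\phi\|=1$, there is $L'\in[L,\eta/2]$ with $\int_{L'<r<2L'}\phi^2\le\eps_L:=1/\lfloor\log_2(\eta/L)\rfloor$. In \eqref{ag2}, take $f=\min(r/\eta,\eta/r)$ on $[2L',r_0]$, continued affinely to zero on $[L',2L']$ and on $[r_0,2r_0]$. On $[2L',r_0]$ we have $f'^2=f^2/r^2$. Therefore
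\[
\frac1{8\eta}\int_{\eta<r<2\eta}\phi^2\le\int\frac{f^2\phi^2}r\le\frac{4\eps_L}{\eta^2}+\frac{\eta^2}{r_0^4}.
\]
In \eqref{ag1}, take $f$ increasing affinely from $0$ to $1$ on $[\eta,2\eta]$ and constant elsewhere. This gives
\[
\gamma\int_{r>2\eta}\phi^2\le\frac{32\eps_L}{\eta^3}+\frac{8\eta}{r_0^4}.
\]
Now $\int W\phi^2\le2c\eta+c\pi\int_{r>2\eta}\phi^2$. Choose first $\eta$ and then $L_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Condition \eqref{cond} implies that $\Sigma\in C^1$. By Theorem~\ref{thm:rough}, only the case $\mu=\mu_0=1/4$ remains. Then $\sigma(1/4)$ is attained, by Proposition~\ref{prop:three} if $n=3$, and by Proposition~\ref{prop:LH} and Lemma~\ref{lem:att}(iii) if $n\ge4$. Now apply Lemma~\ref{lem:red}.

\medskip
(2) There are $r_i\to0$ along which $\omega(r_i)\Phi(\log\frac1{r_i})$ is bounded below. We use Proposition~\ref{prop:well} only for the integers $m=\lfloor C_1^{-1}\log\frac1{r_i}\rfloor$. These satisfy $1/\Phi(m)\le C\omega(e^{-C_1m})$. Since $\omega$ is nondecreasing and concave, \eqref{gbounds} gives
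\begin{equation}\label{mod}
|\nabla g(x)-\nabla g(x')|\le\frac C{\Phi(m)}\min\big(1,e^{C_1m}|x-x'|\big)\le C'\omega(|x-x'|),
\end{equation}
with $C'$ independent of $m$.

Choose $\mathcal E(0)=\tau_0>\tau_1>\cdots$ with limit $\tau_\infty$, and put $G_0=0$. We construct admissible functions $G_k$ and normalized test functions $u_k$ on $\Sigma_k:=\Sigma[G_k]$ such that
\begin{equation}\label{ind}
\mathcal E(G_k)=\tau_k,\qquad q_{1/4}(u_k)<\tau_k+1/k\quad\text{on }\Sigma_k\qquad(k\ge1).
\end{equation}
Given $G_{k-1}$, choose $L_k<1/k$ so small that $G_{k-1}=0$ for $|x|\le L_k$, and that Lemma~\ref{lem:conc} applies to $G_{k-1}$ with $\tau=\tau_k$, $\eps=1/k$ and $L=L_k$. For $k\ge2$ we also require that $L_k<L_{k-1}$, and that increasing $\rho$ by at most $L_k$ changes $q_{1/4}(u_{k-1})$ by less than $1/k$.

Fix a point of the positive $x_1$-axis in $\R^d$, close enough to $0$. Let $g_k$ be the function of Proposition~\ref{prop:well}, translated to this point. For large $m$ it is admissible and supported in $\{|x|<L_k\}$, and $\Sigma[G_{k-1}+g_k]\setminus\Sigma_{k-1}\subset\{r<L_k\}$. On a ball of radius $Ce^{-m}$, the spherical metric is a constant multiple of the Euclidean one up to a factor $1+O(e^{-m})$. So by \eqref{well} and \eqref{dr}, the corresponding translate of $u$ satisfies
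\[
q_{1/4}(u)\le-\frac1{2m^3}\int\frac{u^2}{\rho^2}\le-\frac{e^{2m}}{Cm^3}\|u\|^2\qquad\text{on }\Sigma[G_{k-1}+g_k].
\]
Fix $m\ge k$ so large that $\mathcal E(G_{k-1}+g_k)<\tau_k$. By Lemma~\ref{lem:cont}, there is $\theta_k\in(0,1)$ such that $G_k:=G_{k-1}+\theta_kg_k$ has $\mathcal E(G_k)=\tau_k$. Lemma~\ref{lem:conc} provides $u_k$. This completes the induction.

Let $G=\sum_k\theta_kg_k$ and $\Sigma=\Sigma[G]=\bigcup_k\Sigma_k$. The $g_k$ have disjoint supports and uniformly bounded gradients, so $G$ is Lipschitz. At most two terms contribute to $\nabla G(x)-\nabla G(x')$, so \eqref{mod} holds for $G$ with constant $2C'$. Hence $\Sigma\in C^{1,\omega}$. For $n=3$ the corners are allowed, because the failure of \eqref{cond} means that $\omega(0+)>0$. Since $p\notin\Sigma$, we have $W>0$ on $\Sigma$.

A test function on $\Sigma$ is a test function on $\Sigma_k$ for large $k$, and $\delta$ increases with the domain. So \eqref{ind} gives
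\begin{equation}\label{final}
q_{1/4}(u)\ge\int_\Sigma(\tau_\infty+W)u^2\qquad\text{on }\Sigma .
\end{equation}
On the other hand, $\Sigma\setminus\Sigma_k\subset\{r<L_{k+1}\}$ and $p\notin\Sigma$. So passing from $\Sigma_k$ to $\Sigma$ increases $\rho$ by at most $L_{k+1}$, and $q_{1/4}(u_k)<\tau_k+2/k$ on $\Sigma$. Therefore $\sigma(1/4)=\tau_\infty$, that is, $\lambda(1/4)=\Lambda\ge0$. Since $\Sigma$ is Lipschitz, it follows that $\mu_0=1/4$. Inserting \eqref{final} in \eqref{ef} gives the asserted inequality.
\end{proof}

\end{document}
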